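\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\PMF}{\mathcal{PMF}}
\newcommand{\MIN}{\mathcal{MIN}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title[Mapping class groups and measure equivalence]{A short proof of the classification of mapping class groups in terms of measure equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A20, 57K20}
\keywords{Mapping class group, curve complex, measure equivalence, Dehn twist}

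\begin{abstract}
A theorem of Kida says that, for a compact orientable surface of genus $g$ with $p$ boundary components and $3g+p\geq 4$, the measure equivalence class of the mapping class group determines $3g+p$ and $\max\{g,2\}$. We give a short proof. Its geometric input consists of classical properties of measured foliations and Dehn twists, together with the connectedness of the curve complex. It uses neither the hyperbolicity of the curve complex, nor the amenability of a boundary action, nor measured groupoids.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=M_{g,p}$ be a surface of genus $g$ with $p$ boundary components. All surfaces here are compact, connected and orientable. The \emph{mapping class group} $\Gamma(M)$ is the group of path components of the group of orientation-preserving diffeomorphisms of $M$; boundary components may be rotated and permuted. We ask how much of the topology of $M$ survives in the measure equivalence class of $\Gamma(M)$.

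\begin{defn}[\cite{gromov}]
A \emph{coupling} of countable groups $\Gamma$ and $\Lambda$ is a standard Borel space $\Omega$, with a non-zero $\sigma$-finite measure $m$ and an $m$-preserving action of $\Gamma\times\Lambda$, on which each factor acts essentially freely with a fundamental domain of finite measure. Groups admitting a coupling are called \emph{measure equivalent}.
\end{defn}

This relation can forget a great deal, since all infinite amenable groups are measure equivalent \cite{ow}. It can also be very rigid, as Furman showed for higher rank lattices \cite{furman}. Kida found that mapping class groups are on the rigid side. Put
\[
\kappa(M)=3g+p-4,\qquad g_0(M)=\max\{g,2\}.
\]
Our purpose is to give a short proof of his classification theorem.

\begin{thm}[{\cite[Theorem 1.1]{kida1}}]\label{thm-main}
Let $M$ and $N$ be surfaces with $\kappa(M)\geq 0$ and $\kappa(N)\geq 0$. If $\Gamma(M)$ is measure equivalent to $\Gamma(N)$, then $\kappa(M)=\kappa(N)$ and $g_0(M)=g_0(N)$.
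\end{thm}

The first equality can also be obtained from $\ell^2$-Betti numbers, through results of Gaboriau, Gromov and McMullen (see \cite[Appendix D]{kida1}). These numbers are non-zero in just one degree and are invariant only up to a common factor, so they do not give the second equality. We obtain both equalities from the following complex.

\begin{defn}
A \emph{curve} on $M$ is an isotopy class of simple closed curves which neither bound a disk nor are parallel to $\partial M$. Let $V(M)$ be the set of curves. For $\kappa(M)>0$, the \emph{curve complex} $C(M)$ has vertex set $V(M)$, and its simplices are the non-empty sets of pairwise disjoint curves.
\end{defn}

\begin{thm}\label{thm-complex}
Let $\Omega$ be a coupling of $\Gamma(M)$ and $\Gamma(N)$, where $\kappa(M)>0$ and $\kappa(N)\geq 0$. Then $\kappa(N)>0$, and there is a Borel family of isomorphisms $f_\omega\colon C(M)\to C(N)$, defined for a.e.\ $\omega\in\Omega$, such that $f_{\gamma\lambda\omega}=\lambda f_\omega\gamma^{-1}$ for $\gamma\in\Gamma(M)$ and $\lambda\in\Gamma(N)$.
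\end{thm}

This statement is also essentially Kida's \cite{kida2}; what we contribute is the proof. Let us recall the earlier ones. In \cite{kida1}, the hyperbolicity of the curve complex and the finiteness properties of tight geodesics are used to show that the mapping class group acts amenably on the boundary of that complex. A structure theory for subrelations is built on this fact, and the genus is then detected by a study of products of free groups. A shorter route is that of \cite{kida2}. There, curve stabilizers are recognized as maximal non-amenable subgroupoids containing an infinite amenable normal subgroupoid, and disjointness is recognized through the subgroupoids generated by twists. This method has been streamlined and extended in \cite{hh,gh,heh}, and Kida's tools also underlie the recent work \cite{gurieva}. To our knowledge, all of these treatments rest on the amenability of a boundary action.

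We keep the outline of the second route and remove that input. Given a coupling, we ask whether the Dehn twist about a curve $\alpha$ of $M$ preserves a measurable family of curves on $N$. Where it does not, it preserves a canonical family of one or two classes of minimal foliations. At this point, boundary amenability would give a contradiction from the stabilizer of $\alpha$ alone. We use all the twists together instead. The canonical family passes from $\alpha$ to every disjoint curve, so one family is preserved by the whole of $\Gamma(M)$. Then $\Gamma(N)$ preserves a finite measure on the classes of minimal foliations, and a single Dehn twist of $N$ shows this to be impossible.

There are two further simplifications. First, once curves of $N$ have been assigned to curves of $M$ and conversely, one observation (Lemma \ref{lem-back}) shows both that the assignments are inverse bijections and that they preserve disjointness. Thus we never have to identify the image of a twist. Second, the map which turns three boundary points into a finite set of curves is defined directly from intersection numbers, so hyperbolicity is not needed either.

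Several ideas are borrowed. The use of a maximal invariant family of at most two boundary points, and of minimizing sets attached to triples, goes back to Zimmer \cite{zimmer1} and Adams \cite{adams}, and was brought to surfaces in \cite{kida1}. Lemma \ref{lem-triple} is also in the spirit of Kerckhoff's lines of minima \cite{kerckhoff}. Obtaining a reduction system as the boundary of the subsurface filled by invariant curves follows \cite{ivanov1,heh}. Propagation along commuting elements is familiar from the theory of cost \cite{gaboriau} and from cocycle rigidity \cite[Section 4]{hhi}, although we have not seen it used in place of boundary amenability. The recognition of separating curves by their links is from \cite{ivanov2,luo}, and a count equivalent to that of Proposition \ref{prop-genus} appears in \cite[Section 5.1]{bf}.

Section \ref{sec-geom} lists the standard facts that we quote and proves the geometric lemmas. Section \ref{sec-twist} contains the argument with Dehn twists. Theorem \ref{thm-complex} is proved in Section \ref{sec-iso}, and Theorem \ref{thm-main} in Section \ref{sec-class}. No result of \cite{kida1} or \cite{kida2} is used. The other theorems of \cite{kida1}, such as exactness, are not reproved here.

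\section{Geometric lemmas}\label{sec-geom}

Throughout this section, $M$ is a surface with $\kappa(M)\geq 0$. We construct several equivariant ways of producing a finite set of curves.

\subsection{The mapping class group and the Thurston boundary}

Write $i$ for the geometric intersection number. Two curves \emph{cross} if their intersection number is positive, and are \emph{disjoint} otherwise. In particular, a curve is disjoint from itself. Every curve is crossed by some curve. A \emph{multicurve} is a possibly empty set of pairwise disjoint curves. The maximal multicurves are the pants decompositions, and each has $\kappa(M)+1$ elements. Let $\F(M)$ be the countable set of all finite subsets of $V(M)$, the empty set included. A set $A\in\F(M)$ \emph{fills} if every curve crosses a member of $A$. Filling sets exist.

The space $\MF$ of measured foliations is the closure of the set of weighted curves $r\,i(\alpha,\cdot)$, $r\geq 0$, in $\mathbb{R}^{V(M)}$. Let $\PMF$ be its projectivization. We use the following classical facts; general references are \cite{flp,fm,ph}.

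\begin{enumerate}
\item[(S1)] The space $\PMF$ is compact and metrizable, and $\Gamma(M)$ acts on it by homeomorphisms. The function $i$ extends to a continuous, symmetric, $\Gamma(M)$-invariant function on $\MF\times\MF$, homogeneous in each variable, with $i(F,F)=0$.

\item[(S2)] If $A\in\F(M)$ fills, then its stabilizer in $\Gamma(M)$ is finite. The function $\|F\|_A=\sum_{\alpha\in A}i(\alpha,F)$ is positive on $\MF\setminus\{0\}$, and each of its sublevel sets contains only finitely many curves.

\item[(S3)] For $F\in\PMF$, put $Z(F)=\{G\in\PMF: i(F,G)=0\}$. Call $F$ \emph{minimal} if $Z(F)$ contains no curve, and let $\MIN$ be the set of minimal $F$. This set is non-empty. If $F\in\MIN$ and $G\in Z(F)$, then $Z(G)=Z(F)$ (see \cite[Theorem 1.12]{rees}). In terms of geodesic laminations, $F$ and $G$ then have the same support.

\item[(S4)] The Dehn twist $t_\alpha$ about a curve $\alpha$ fixes the curves disjoint from $\alpha$, and $\gamma t_\alpha\gamma^{-1}=t_{\gamma\alpha}$ for $\gamma\in\Gamma(M)$. For $F,G\in\MF$ and $n\geq 0$,
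\[
\bigl|\,i(t_\alpha^nF,G)-n\,i(F,\alpha)\,i(\alpha,G)\bigr|\leq i(F,G).
\]
This is \cite[Proposition 3.4]{fm} for curves, and it extends by continuity.

\item[(S5)] If $\kappa(M)>0$, then $C(M)$ is connected \cite[Theorem 4.3]{fm}.
\end{enumerate}

By (S4), for curves $\alpha,\beta$ and $n\geq0$ we have
\begin{equation}\label{eq-twist}
i(t_\alpha^n\beta,\beta)=n\,i(\alpha,\beta)^2 .
\end{equation}
In particular, $t_\alpha$ has infinite order. For a multicurve $\sigma$, let $\Gamma(M)_\sigma$ be the subgroup fixing each curve of $\sigma$.

\begin{lem}\label{lem-orbit}
Let $\sigma$ be a multicurve. Every finite $\Gamma(M)_\sigma$-invariant measure on $\F(M)$ is concentrated on the subsets of $\sigma$.
\end{lem}

\begin{proof}
A finite invariant measure on a countable set is concentrated on finite orbits. It therefore suffices to show that each curve $\beta\notin\sigma$ has an infinite orbit. There is a curve $\delta$ which crosses $\beta$ and is disjoint from all curves of $\sigma$. Indeed, either $\beta$ crosses a member of $\sigma$, which we take as $\delta$, or $\beta$ is a curve of a component of $M$ cut along $\sigma$, and we choose $\delta$ in that component. Then $t_\delta\in\Gamma(M)_\sigma$, and the set $\{t_\delta^n\beta\}$ is infinite by \eqref{eq-twist}.
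\end{proof}

\subsection{Reduction systems for sets of curves}

For any $A\subseteq V(M)$, let $A^\perp$ be the set of curves disjoint from all members of $A$, and put
\[
\partial A=A^\perp\cap A^{\perp\perp}.
\]
This is a multicurve, because members of $A^{\perp\perp}$ are disjoint from members of $A^\perp$. The map $\partial\colon 2^{V(M)}\to\F(M)$ is Borel and equivariant, and $\partial\emptyset=\emptyset$.

\begin{lem}\label{lem-boundary}
If $A$ is non-empty and no finite subset of $A$ fills, then $\partial A\neq\emptyset$.
\end{lem}

\begin{proof}
If some $\alpha\in A$ is crossed by no member of $A$, then $\alpha\in\partial A$. Otherwise, represent the curves by geodesics for a hyperbolic metric, and consider the finite sets $B\subseteq A$ with $|B|\geq 2$ whose union is connected. Let $Y_B$ be a regular neighborhood of this union, together with those complementary components which are disks or annuli parallel to $\partial M$. Choose $B$ with $\kappa(Y_B)$ maximal.

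Since $B$ does not fill, some boundary component of $Y_B$ is a curve $\delta$ of $M$. A curve in $B^\perp$ can be isotoped off $Y_B$, so it is disjoint from $\delta$. Hence $\delta\in A^{\perp\perp}$. Suppose that some $\alpha\in A$ crosses $\delta$. Then $\alpha\notin B^\perp$, so $B'=B\cup\{\alpha\}$ has connected union. The surface $Y_{B'}$ contains $Y_B$, and $\delta$ is not peripheral in $Y_{B'}$ because it crosses $\alpha$. A pants decomposition of $Y_B$ together with $\delta$ is thus a multicurve of $Y_{B'}$. This gives $\kappa(Y_{B'})>\kappa(Y_B)$, contrary to our choice. Hence $\delta\in A^\perp$.
\end{proof}

\subsection{Classes of minimal foliations}

Put $\E=\{Z(F):F\in\MIN\}$. By (S3), the members of $\E$ are compact sets partitioning $\MIN$, and foliations in distinct members have positive intersection number.

We regard $\E$ as a subset of the space of non-empty closed subsets of $\PMF$, with the Hausdorff topology. The map $Z$ is Borel, since $\{F: Z(F)\cap K\neq\emptyset\}$ is closed whenever $K$ is closed. If $s$ is a Borel map choosing a point from each non-empty closed set \cite[Theorem 12.13]{kechris}, then
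\[
\E=\{K: s(K)\in\MIN,\ Z(s(K))=K\}.
\]
So $\E$ is a standard Borel space, and $\Gamma(M)$ acts on it.

\begin{lem}\label{lem-nomeasure}
There is no non-zero finite $\Gamma(M)$-invariant measure on $\E$.
\end{lem}

\begin{proof}
Fix a curve $\beta$ and a metric on $\PMF$. For $\xi\in\E$, let $h(\xi)$ be the distance from $\beta$ to $\xi$. The function $h$ is continuous, bounded and strictly positive. If $F\in\MF$ represents a point of $\xi$, then (S4) gives $n^{-1}t_\beta^nF\to i(F,\beta)\beta\neq0$. Hence $h(t_\beta^n\xi)\to0$. For a finite invariant measure $\eta$, dominated convergence gives $\int h\,d\eta=\int h\circ t_\beta^n\,d\eta\to0$. Thus $\eta=0$.
\end{proof}

\begin{lem}\label{lem-triple}
There is an equivariant Borel map from the set $\E^{(3)}$ of triples of distinct elements of $\E$ to $\F(M)\setminus\{\emptyset\}$.
\end{lem}

\begin{proof}
Let $\xi=(\xi_1,\xi_2,\xi_3)\in\E^{(3)}$. Each point of $\xi_1\times\xi_2\times\xi_3$ has a unique lift $(F_1,F_2,F_3)\in\MF^3$ with
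\[
i(F_1,F_2)=i(F_2,F_3)=i(F_3,F_1)=1.
\]
Explicitly, starting from any lift, one multiplies $F_1$ by
\[
\sqrt{\frac{i(F_2,F_3)}{i(F_1,F_2)\,i(F_1,F_3)}},
\]
and treats $F_2$ and $F_3$ in the same way. These normalized lifts form a compact set, which varies continuously with $\xi$. Taking the minimum over this set, put
\[
\ell_\xi(G)=\min\bigl(i(F_1,G)+i(F_2,G)+i(F_3,G)\bigr),\qquad G\in\MF.
\]
This function is continuous in $(\xi,G)$ and homogeneous in $G$. It is positive for $G\neq0$, because the projective class of $G$ lies in at most one $\xi_j$.

Fix a filling set $A$. The ratio $\ell_\xi/\|\cdot\|_A$ is a positive continuous function on the compact space $\PMF$, so it is bounded away from zero. By (S2), the restriction of $\ell_\xi$ to $V(M)$ attains its minimum on a non-empty finite set. We assign this set to $\xi$. The assignment is equivariant, and it is Borel because each $\xi\mapsto\ell_\xi(\alpha)$ is continuous.
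\end{proof}

For a standard Borel space $W$, let $\Prob(W)$ be its space of probability measures. Its Borel structure is generated by evaluation on Borel sets.

\begin{cor}\label{cor-maps}
There are equivariant Borel maps
\[
c_1\colon\Prob(\PMF)\to\F(M),\qquad c_2\colon\Prob(\E)\to\F(M)
\]
such that $c_1(\nu)=\emptyset$ only if $\nu(\MIN)=1$, and $c_2(\eta)=\emptyset$ only if $\eta$ is concentrated on at most two points.
\end{cor}

\begin{proof}
To a finite measure on $\F(M)\setminus\{\emptyset\}$, associate the union of its finitely many atoms of largest mass. To the zero measure, associate $\emptyset$.

For $F\in\PMF\setminus\MIN$, the set $A_F=\{\alpha\in V(M): i(F,\alpha)=0\}$ is non-empty, and no finite subset of it fills, by (S2). Thus $\partial A_F\neq\emptyset$ by Lemma \ref{lem-boundary}. Define $c_1(\nu)$ as the set associated to the image of $\nu|_{\PMF\setminus\MIN}$ under $F\mapsto\partial A_F$.

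Define $c_2(\eta)$ as the set associated to the image of $\eta^{\otimes3}|_{\E^{(3)}}$ under the map of Lemma \ref{lem-triple}. If $\eta$ is not concentrated on at most two points, then there are three disjoint Borel sets of positive measure. In that case $\eta^{\otimes 3}(\E^{(3)})>0$, and so $c_2(\eta)\neq\emptyset$.
\end{proof}

\section{Invariant Borel maps for Dehn twists}\label{sec-twist}

In this section we attach a measurable family of curves on one surface to each curve on the other.

\begin{assumption}
We denote by $(\ast)$ the following setting. The surfaces $M$ and $N$ satisfy $\kappa(M)>0$ and $\kappa(N)\geq0$. The space $(\Omega,m)$ is a coupling of $\Gamma=\Gamma(M)$ and $\Lambda=\Gamma(N)$. The sets $X$ and $Y$ are fundamental domains for $\Lambda$ and for $\Gamma$, respectively. The symbols $\PMF$, $\MIN$, $\E$, $c_1$ and $c_2$ refer to $N$.
\end{assumption}

All identities and inclusions between maps on $\Omega$ are understood almost everywhere. Any countable collection of them holds on a common conull invariant set.

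\subsection{Generalities for fields}

\begin{defn}
Let $W$ be a standard Borel $\Lambda$-space. A \emph{$W$-field} is a $\Lambda$-equivariant Borel map $\varphi\colon\Omega\to W$. The group $\Gamma$ acts on $W$-fields by $(\gamma\cdot\varphi)(\omega)=\varphi(\gamma^{-1}\omega)$.
\end{defn}

A field is determined by its restriction to $X$, and this restriction is arbitrary. By (S4), an element $\gamma\in\Gamma$ carries the $t_\alpha$-invariant fields bijectively onto the $t_{\gamma\alpha}$-invariant fields.

\begin{rem}\label{rem-push}
Let $H$ be a subgroup of $\Gamma$, and let $u$ be a $\Lambda$-invariant, $H$-equivariant Borel map from $\Omega$ to an $H$-space. Then $u_*(m|_X)$ is a non-zero finite $H$-invariant measure. Indeed, it does not depend on the fundamental domain $X$, and $hX$ is another such domain for each $h\in H$. Symmetrically, a $\Gamma$-invariant $W$-field sends $m|_Y$ to a non-zero finite $\Lambda$-invariant measure on $W$.
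\end{rem}

\begin{lem}\label{lem-fields}
Assume $(\ast)$, and let $t\in\Gamma$ have infinite order.
\begin{enumerate}
\item[(i)] There is a $t$-invariant $\Prob(\PMF)$-field.
\item[(ii)] If $\varphi$ is a $t$-invariant $\F(N)$-field, then for a.e.\ $\omega$ the set $\varphi(\omega)$ does not fill.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $B$ be the Banach space of fields $u$ of continuous functions on $\PMF$ with norm $\int_X\|u(\omega)\|_\infty\,dm<\infty$. The $\Prob(\PMF)$-fields $\nu$ form a non-empty, convex, weak* compact subset of $B^*$ under the pairing $\int_X\nu(\omega)(u(\omega))\,dm$ (see \cite[Section 4.3]{zimmer2}). Both integrands are $\Lambda$-invariant, so $X$ may be replaced by $tX$. Hence the action of $t$ on this set is dual to an isometry of $B$. It has a fixed point by the Markov--Kakutani theorem.

(ii) Let $A\in\F(N)$ fill, and put $D=\varphi^{-1}(A)$. The set $\lambda D=\varphi^{-1}(\lambda A)$ depends only on $\lambda A$, and distinct values of $\lambda A$ give disjoint sets. By (S2),
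\[
m(D)=\sum_{\lambda\in\Lambda}m(\lambda D\cap X)\leq|\mathrm{Stab}_\Lambda(A)|\,m(X)<\infty.
\]
On the other hand, $D$ is $t$-invariant. For each $\gamma\in\Gamma$, the sets $D\cap t^n\gamma Y$, $n\in\mathbb{Z}$, are therefore disjoint and of equal measure. So they are null, and $m(D)=0$.
\end{proof}

\subsection{Propagation along the curve complex}

\begin{thm}\label{thm-fields}
Assume $(\ast)$. There are $\F(N)$-fields $\varphi_\alpha$, $\alpha\in V(M)$, with non-empty values, such that $\gamma\cdot\varphi_\alpha=\varphi_{\gamma\alpha}$ for all $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
\emph{Step 1: construction.} Let $P_\alpha\colon\Omega\to2^{V(N)}$ be the essential union of all $t_\alpha$-invariant $\F(N)$-fields. Thus $P_\alpha$ is the union of a sequence of such fields, and it contains every such field. It exists because any family of measurable subsets of the $\sigma$-finite space $\Omega\times V(N)$ has an essential union. By uniqueness, $\gamma\cdot P_\alpha=P_{\gamma\alpha}$. Define
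\[
\varphi_\alpha(\omega)=\partial P_\alpha(\omega).
\]
Then $\gamma\cdot\varphi_\alpha=\varphi_{\gamma\alpha}$. A finite union of $t_\alpha$-invariant $\F(N)$-fields is another such field. So no finite subset of $P_\alpha(\omega)$ fills, by Lemma \ref{lem-fields} (ii). Lemma \ref{lem-boundary} now shows that
\[
R_\alpha:=\{\omega:P_\alpha(\omega)\neq\emptyset\}=\{\omega:\varphi_\alpha(\omega)\neq\emptyset\}.
\]

If $\alpha'$ is disjoint from $\alpha$, then $t_{\alpha'}\cdot\varphi_\alpha=\varphi_{t_{\alpha'}\alpha}=\varphi_\alpha$. Hence $\varphi_\alpha\subseteq P_{\alpha'}$, and $R_\alpha\subseteq R_{\alpha'}$. By (S5), all the $R_\alpha$ are equal to one set $R$. It is $\Lambda$-invariant, and it is $\Gamma$-invariant because $\gamma R_\alpha=R_{\gamma\alpha}$. It remains to prove that $R$ is conull.

\emph{Step 2: the complement of $R$.} Suppose that $\Omega\setminus R$ is not null. It is then a coupling in its own right, and we replace $\Omega$ by it. Now, for every $\alpha$, every $t_\alpha$-invariant $\F(N)$-field is empty. This has two consequences.
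\begin{enumerate}
\item[(a)] There is a $t_\alpha$-invariant $\Prob(\E)$-field. Indeed, take $\nu$ from Lemma \ref{lem-fields} (i). Since $c_1\circ\nu$ is empty, $\nu(\omega)$ is concentrated on $\MIN$, and $Z_*\nu$ is such a field.
\item[(b)] If $\eta$ is any such field, then $\eta(\omega)$ is concentrated on at most two points, since $c_2\circ\eta$ is empty.
\end{enumerate}

Among these fields, choose $\eta$ so that
\[
m(\{\omega\in X:\eta(\omega)\text{ has two atoms}\})
\]
is maximal. The supremum is attained by $\sum_{n\geq1}2^{-n}\eta_n$, where $(\eta_n)$ is a maximizing sequence. Let $\eta'$ be another such field. By (b), the field $(\eta+\eta')/2$ has at most two atoms, and by maximality it has two only where $\eta$ does. So every atom of $\eta'(\omega)$ is an atom of $\eta(\omega)$.

Let $\eta_\alpha(\omega)$ be the uniform probability measure on the atoms of $\eta(\omega)$. Then $\eta_\alpha$ is the unique $t_\alpha$-invariant $\Prob(\E)$-field which is uniform on its atoms and whose atoms include those of every $t_\alpha$-invariant $\Prob(\E)$-field. Consequently $\gamma\cdot\eta_\alpha=\eta_{\gamma\alpha}$.

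If $\alpha'$ is disjoint from $\alpha$, then $\eta_\alpha$ is $t_{\alpha'}$-invariant, so its atoms are atoms of $\eta_{\alpha'}$. By symmetry, $\eta_\alpha=\eta_{\alpha'}$. By (S5), the field $\eta_\alpha$ does not depend on $\alpha$, and hence it is $\Gamma$-invariant. By Remark \ref{rem-push}, the integral $\int_Y\eta_\alpha(\omega)\,dm(\omega)$ is a non-zero finite $\Lambda$-invariant measure on $\E$. This contradicts Lemma \ref{lem-nomeasure}.
\end{proof}

\section{Isomorphisms between curve complexes}\label{sec-iso}

We prove Theorem \ref{thm-complex}. Assume $(\ast)$, and let $(\varphi_\alpha)$ be given by Theorem \ref{thm-fields}.

\begin{lem}\label{lem-kappa}
We have $\kappa(N)>0$.
\end{lem}

\begin{proof}
Suppose that $\kappa(N)=0$. Then distinct curves of $N$ always cross, so any two of them fill. If $\alpha,\alpha'\in V(M)$ are disjoint, then $\varphi_\alpha\cup\varphi_{\alpha'}$ is $t_\alpha$-invariant. By Lemma \ref{lem-fields} (ii), its values are singletons, and so $\varphi_\alpha=\varphi_{\alpha'}$. By (S5), the field $\varphi_\alpha$ is independent of $\alpha$, and hence $\Gamma$-invariant. Remark \ref{rem-push} gives a non-zero finite $\Lambda$-invariant measure on $\F(N)\setminus\{\emptyset\}$. This contradicts Lemma \ref{lem-orbit} for the empty multicurve.
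\end{proof}

We may therefore apply Theorem \ref{thm-fields} with $M$ and $N$ exchanged. This gives Borel maps $\psi_\beta\colon\Omega\to\F(M)\setminus\{\emptyset\}$ for $\beta\in V(N)$. For $\gamma\in\Gamma$ and $\lambda\in\Lambda$, the two families satisfy
\begin{equation}\label{eq-equiv}
\varphi_{\gamma\alpha}(\gamma\lambda\omega)=\lambda\varphi_\alpha(\omega),\qquad
\psi_{\lambda\beta}(\gamma\lambda\omega)=\gamma\psi_\beta(\omega).
\end{equation}

\begin{lem}\label{lem-back}
Let $\sigma$ be a multicurve of $M$, and let $\theta$ be a $\Gamma_\sigma$-invariant $\F(N)$-field. Then $\psi_\beta(\omega)\subseteq\sigma$ for a.e.\ $\omega$ and all $\beta\in\theta(\omega)$.
\end{lem}

\begin{proof}
Put
\[
u(\omega)=\bigcup_{\beta\in\theta(\omega)}\psi_\beta(\omega)\in\F(M).
\]
By \eqref{eq-equiv}, we have $u(\lambda\omega)=u(\omega)$ for $\lambda\in\Lambda$ and $u(\gamma\omega)=\gamma u(\omega)$ for $\gamma\in\Gamma_\sigma$. By Remark \ref{rem-push}, the finite measure $u_*(m|_X)$ is $\Gamma_\sigma$-invariant. Lemma \ref{lem-orbit} gives $u(\omega)\subseteq\sigma$ a.e.\ on $X$, and hence a.e.\ on $\Omega$.
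\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-complex}]
Apply Lemma \ref{lem-back} to $\sigma=\{\alpha\}$ and $\theta=\varphi_\alpha$, and then exchange the two surfaces. For a.e.\ $\omega$ and all $\alpha$ and $\beta$, we obtain
\[
\beta\in\varphi_\alpha(\omega)\ \Rightarrow\ \psi_\beta(\omega)=\{\alpha\},\qquad
\alpha\in\psi_\beta(\omega)\ \Rightarrow\ \varphi_\alpha(\omega)=\{\beta\}.
\]
All the sets $\varphi_\alpha(\omega)$ and $\psi_\beta(\omega)$ are non-empty. So they are singletons, and they define mutually inverse bijections between $V(M)$ and $V(N)$. Write $\varphi_\alpha(\omega)=\{f_\omega(\alpha)\}$. The required equivariance of $f_\omega$ is \eqref{eq-equiv}.

Let $\alpha\neq\alpha'$ be disjoint curves of $M$, and put $\sigma=\{\alpha,\alpha'\}$. Write $\beta=f_\omega(\alpha)$ and $\beta'=f_\omega(\alpha')$, both depending on $\omega$. Since $\lambda t_\beta\lambda^{-1}=t_{\lambda\beta}$, the formula
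\[
\theta(\omega)=\{t_\beta\beta'\}
\]
defines an $\F(N)$-field, and this field is $\Gamma_\sigma$-invariant. Lemma \ref{lem-back} gives $f_\omega^{-1}(t_\beta\beta')\in\sigma$, that is, $t_\beta\beta'\in\{\beta,\beta'\}$. The value $\beta$ is impossible, because $t_\beta$ fixes $\beta$ and $\beta'\neq\beta$. So $t_\beta\beta'=\beta'$, and $i(\beta,\beta')=0$ by \eqref{eq-twist}.

Thus $f_\omega$ preserves disjointness for a.e.\ $\omega$. By symmetry, so does $f_\omega^{-1}$. Hence $f_\omega$ is an isomorphism from $C(M)$ onto $C(N)$.
\end{proof}

\section{Classification}\label{sec-class}

It remains to read $g_0$ from the curve complex. Let $M=M_{g,p}$ with $\kappa(M)>0$. Call a curve \emph{splitting} if it separates $M$ into two sides, neither of which is a pair of pants. The \emph{link} of a curve is the set of the other curves disjoint from it.

\begin{lem}\label{lem-link}
A curve is splitting if and only if its link has a partition into two non-empty sets such that no member of one crosses a member of the other.
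\end{lem}

\begin{proof}
For a splitting curve, partition the link according to the two sides. For any other curve, the link is $V(Q)$ for a single component $Q$ of the cut surface, and $\kappa(Q)\geq0$. Any two curves of $Q$ are both crossed by a third: take one which is close, in the projective sense, to a minimal foliation of $Q$. So no such partition exists.
\end{proof}

\begin{prop}\label{prop-genus}
The least number of non-splitting curves in a pants decomposition of $M$ is $g_0(M)$.
\end{prop}

\begin{proof}
Let $P$ be a pants decomposition. Its dual graph has first Betti number $g$, so at least $g$ of its edges are non-separating. The corresponding curves are non-separating, and hence non-splitting.

Next we find two non-splitting curves in $P$. This is clear if $P$ has no splitting curve, since $|P|\geq2$. Otherwise, let $S$ be either side of a splitting curve of $P$. Among the sides of splitting curves of $P$ which are contained in $S$, choose a minimal one $S'$. It is not a pair of pants, so its interior contains a curve of $P$. That curve is non-splitting, since otherwise one of its sides would be strictly contained in $S'$. The two choices of $S$ give two distinct curves. So $P$ has at least $g_0(M)$ non-splitting curves.

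To attain this bound, put $n=g+p\geq2$. Construct $M$ from a sphere with holes $h_1,\ldots,h_n$ by gluing one-holed tori to $g$ of the holes, including $h_1$ if $g\geq1$ and $h_n$ if $g\geq2$. Let $P$ consist of
\begin{itemize}
\item one non-separating curve in each torus;
\item the boundaries of the tori (which give a single curve if $M=M_{2,0}$);
\item disjoint curves $\delta_j$ in the sphere, $2\leq j\leq n-2$, where $\delta_j$ separates $h_1,\ldots,h_j$ from $h_{j+1},\ldots,h_n$.
\end{itemize}
This is a pants decomposition with exactly $g$ non-separating curves. A separating curve is non-splitting only if it bounds a pair of pants together with two components of $\partial M$. In $P$, these two components can only be $h_1,h_2$, which requires $g=0$, or $h_{n-1},h_n$, which requires $g\leq1$. Hence $P$ has at most $g+\max\{2-g,0\}=g_0(M)$ non-splitting curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
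If $\kappa(M)=\kappa(N)=0$, then both genera are at most one, and $g_0(M)=g_0(N)=2$. Otherwise, by symmetry, we may suppose that $\kappa(M)>0$. By Theorem \ref{thm-complex}, we have $\kappa(N)>0$ and an isomorphism $C(M)\to C(N)$. Comparing dimensions gives $\kappa(M)=\kappa(N)$. The isomorphism preserves pants decompositions, which are the maximal simplices, and it preserves splitting curves by Lemma \ref{lem-link}. Proposition \ref{prop-genus} therefore gives $g_0(M)=g_0(N)$.
\end{proof}

\begin{rem}
Among surfaces with $\kappa>0$, the only pairs of distinct surfaces with isomorphic curve complexes are $\{M_{0,5},M_{1,2}\}$ and $\{M_{0,6},M_{2,0}\}$ \cite[Lemma 2.1]{luo}. If one quotes this in place of Proposition \ref{prop-genus}, then Theorem \ref{thm-complex} also gives the sharper classification in \cite[Theorem 1.2]{kida2}.
\end{rem}

\end{document}
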